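\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title[Short proofs in fair division]{Short proofs of fair division theorems\\ and of Sperner's lemma for pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Asada, Frick, Pisharody, Polevy, Stoner, Tsang, and Wellner. Their cyclic splitting of a necklace among four thieves follows from two applications of the theorem for two thieves. Envy-free division of cake or rent with one secret set of preferences follows from Sperner's lemma by letting the secretive person choose adversarially; no averaging, mapping degree, or matching theorem is needed. Their quantitative Sperner lemma for pseudomanifolds follows from a parity count and a greedy ordering of the color sets, which also settles the case of equality.
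\end{abstract}

\maketitle

\section{Introduction}

Many existence theorems in fair division rest on one of two classical facts: Sperner's lemma, which produces envy-free divisions of a cake, and the Borsuk--Ulam theorem, which lets two thieves share a necklace. Asada et al.~\cite{asada} refined these applications and extended Sperner's lemma itself. Their introduction highlights four theorems, proved with hyperplane equipartitions, sliding windows, doubly stochastic matrices, and level sets of PL maps, respectively. Here we prove all four in full. The only results we import are Sperner's lemma and the necklace theorem for two thieves.

Section~\ref{sec:necklaces} deals with necklaces. A splitting among $k$ thieves is \emph{binary} if the thieves can be seated at distinct vertices of a cube of dimension $\lceil\log_2 k\rceil$ so that consecutive pieces go to neighbors. For $k=4$ it is also called \emph{cyclic}. The first two theorems of~\cite{asada} are contained in the following; see Theorems~\ref{thm:power} and~\ref{thm:two}.

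\begin{thm*}
A necklace with $q$ types of beads has a binary splitting among $k$ thieves with $(k-1)q$ cuts if $k$ is a power of two, and also if $q=2$.
\end{thm*}

For $k=4$ the proof in~\cite{asada} uses a sharp equipartition theorem for two hyperplanes. Joji\'c, Panina, and \v Zivaljevi\'c~\cite{jpz} reached all powers of two by determining the connectivity of a configuration space and applying equivariant topology. We only bisect the necklace repeatedly. For $q=2$ we claim no new idea: our proof is a shortened form of the one in~\cite{asada}.

Section~\ref{sec:KKM} concerns envy-free division; see Theorem~\ref{thm:strong} and Corollary~\ref{cor:secret}.

\begin{thm*}
A cake, or the rent of an apartment, can be divided among $d+1$ people without consulting one of them, so that each choice by that person extends to an envy-free assignment.
\end{thm*}

For cakes this goes back to Woodall~\cite{woodall}. A much simpler proof was given in~\cite{asada}, and further proofs are due to Frick, Houston-Edwards, and Meunier~\cite{fhm}, Meunier and Su~\cite{meuniersu}, and Panina and \v Zivaljevi\'c~\cite{dragon}. These later proofs descend from the averaging method of Gale~\cite{gale}. They turn the preferences into a continuous map, show that this map hits a barycenter, and round the resulting fractional assignment by a matching argument, such as Birkhoff's or Hall's theorem. A direct reduction to Sperner's lemma for three people appears in~\cite{fhm}. Our proof is a direct reduction for any number of people. It is the argument of Simmons and Su~\cite{su} for ordinary envy-free division with one change: the secretive person always asks for a piece that would spoil the assignment.

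Section~\ref{sec:quantitative} counts rainbow facets, that is, facets whose vertices have pairwise distinct colors. Write $f_{d-1}(B)$ for the number of $(d-1)$-faces of~$B$. We prove (see Theorem~\ref{thm:sperner}):

\begin{thm*}
If a $d$-pseudomanifold with boundary is Sperner colored with respect to a $(d-1)$-pseudomanifold~$B$, then its rainbow facets exhibit at least $\frac{f_{d-1}(B)-2}{d-1}$ different sets of colors. Equality forces $B$ to be stacked.
\end{thm*}

The proof in~\cite{asada}, the only one we know of, combines path-following for PL maps, a structural lemma on vertices of minimal degree, and an induction over stackings in which several recolorings are compared. We observe instead that $B$ is the boundary mod~$2$ of a family of rainbow color sets. This family can be assembled one set at a time so that its boundary starts with $d+1$ faces and gains at most $d-1$ in each step.

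\section{Splitting necklaces along the edges of a cube}
\label{sec:necklaces}

Consider an open necklace with $q$ types of beads, where the number of beads of each type is divisible by~$k$. A \emph{$k$-splitting of size $N$} cuts it into $N+1$ pieces, leaving all beads intact, and hands the pieces to $k$ thieves so that every type is shared equally. As in~\cite{asada, jpz}, empty pieces are allowed, and they count as pieces when adjacency is decided. Alon~\cite{alon} proved that size $(k-1)q$ can always be achieved. We use only the earlier case of two thieves, which Alon and West~\cite{alonwest} derived in a few lines from the Borsuk--Ulam theorem.

\begin{thm}[Goldberg and West~\cite{gw}]
\label{thm:gw}
If a necklace has $r$ types of beads and an even number of each, then it has a $2$-splitting of size at most~$r$.
\end{thm}

Two vertices of the cube $\{0,1\}^t$ are \emph{neighbors} if they differ in exactly one bit. In a binary splitting the thieves are $k$ distinct vertices of this cube, with $t=\lceil\log_2k\rceil$, and consecutive pieces go to neighbors. For $k\ge2$ the size of a binary splitting can be increased by appending empty pieces, so an upper bound on the size suffices.

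Iterated bisection is a familiar device, both for necklaces~\cite{alonwest, alon} and for hyperplane equipartitions~\cite{ramos}. The point here is to bisect all current shares at once, so that every cut changes a single bit. The case $t=2$ below is~\cite[Theorem~2.4]{asada}, and the general statement is from~\cite{jpz}.

\begin{thm}
\label{thm:power}
For $k=2^t$ thieves, a necklace with $q$ types of beads has a binary splitting of size at most $(k-1)q$.
\end{thm}

\begin{proof}
We write a string of $t$ bits on each bead, one bit at a time. Suppose that $s<t$ bits have been written and that, within each type, all $2^s$ strings occur equally often. Treat the $2^sq$ pairs (type, string) as new types. Each has an even number of beads, since $2^{s+1}$ divides~$k$. Theorem~\ref{thm:gw} now provides a further bit that halves every new type and changes at most $2^sq$ times along the necklace.

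After $t$ rounds give each bead to the thief written on it. This is fair, and the total number of bit changes along the necklace is at most $q+2q+\dots+2^{t-1}q=(k-1)q$. Make one cut for each bit change. Where several bits change between two consecutive beads, change them one after another and give the empty pieces to the intermediate strings.
\end{proof}

The next result is~\cite[Theorem~2.7]{asada}. We keep the sliding window and the halving of the group of thieves from that proof. Closing the clasp removes the need for its two lemmas and its case distinctions.

\begin{thm}
\label{thm:two}
For any number $k$ of thieves, a necklace with two types of beads has a binary splitting of size $2(k-1)$.
\end{thm}

\begin{proof}
We show by induction on $t$ that for $k\le 2^t$ there is a splitting into $2k-1$ pieces among $k$ vertices of $\{0,1\}^t$ in which consecutive pieces go to neighbors and both end pieces go to the same thief. This is trivial for $k=1$. Let $k\ge2$ and $\ell=\lfloor k/2\rfloor$, and suppose that each thief is owed $a$ black and $b$ white beads.

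Close the clasp. An arc of $\ell(a+b)$ consecutive beads contains $\ell a$ black beads on average, and shifting it by one bead changes the count by at most one. So some such arc has exactly $\ell a$ black beads. Split this arc among $\ell$ thieves and its complement among $k-\ell$ thieves, using the induction hypothesis in $\{0,1\}^{t-1}$. By the symmetry of the cube we may assume that in both splittings the end pieces go to $0\cdots0$. Append the bit $0$ to the thieves of the first arc and the bit $1$ to those of the second. The circle now consists of $(2\ell-1)+(2(k-\ell)-1)=2k-2$ pieces, and cyclically consecutive pieces go to neighbors. Reopening the clasp divides one piece into two, possibly empty, end pieces.
\end{proof}

\section{KKM covers and secret preferences}
\label{sec:KKM}

The ways to cut the interval $[0,1]$ into pieces numbered $0,\dots,d$ form the simplex $\Delta_d$, $d\ge1$, whose coordinates are the lengths of the pieces. We identify the vertices of $\Delta_d$ with $0,\dots,d$. Closed sets $C_0,\dots,C_d\subseteq\Delta_d$ form a \emph{KKM cover} if for each $I\subseteq\{0,\dots,d\}$ the face spanned by $I$ lies in $\bigcup_{i\in I}C_i$. The standard assumptions of~\cite{su}, that preferences are closed and that people are hungry, make the sets of divisions in which a given person prefers piece $i$ a KKM cover.

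A \emph{Sperner coloring} of a triangulation of $\Delta_d$ assigns to each vertex $v$ a vertex of the smallest face of $\Delta_d$ containing~$v$. In particular, the colors of interior vertices are unrestricted.

\begin{lem}[Sperner~\cite{sperner}]
\label{lem:sperner}
Every Sperner colored triangulation of a simplex has an odd number of rainbow facets.
\end{lem}

Simmons and Su~\cite{su} distribute the vertices of a barycentric subdivision among the people according to the dimension of the face they subdivide. We do the same, and we give the barycenters of the facets to the secretive person. These are interior points, so she may color them as she likes. This yields~\cite[Theorem~3.6]{asada}.

\begin{thm}[Strong colorful KKM theorem]
\label{thm:strong}
For $j=1,\dots,d$ let $C^j_0,\dots,C^j_d$ be a KKM cover of $\Delta_d$. Then there are a point $x\in\Delta_d$ and, for each $i\in\{0,\dots,d\}$, a bijection $\pi_i\colon\{1,\dots,d\}\to\{0,\dots,d\}\setminus\{i\}$ such that $x\in C^j_{\pi_i(j)}$ for all $i$ and~$j$.
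\end{thm}

\begin{proof}
Let $T$ be a triangulation of $\Delta_d$ whose faces have diameter at most $\varepsilon$, and let $T'$ be its barycentric subdivision. If $v$ is the barycenter of a face of $T$ with $j\le d$ vertices, give $v$ a color $i$ such that $v\in C^j_i$ and $i$ is a vertex of the smallest face of $\Delta_d$ containing~$v$. The KKM condition provides such an~$i$. Say that a facet $\sigma$ of $T$ \emph{allows} $i$ if some $(d-1)$-face of $T'$ in $\partial\sigma$ has the set of colors $\{0,\dots,d\}\setminus\{i\}$.

Some facet of $T$ allows every~$i$. Otherwise give the barycenter of each facet $\sigma$ a color that $\sigma$ does not allow. This completes a Sperner coloring of~$T'$. Each facet of $T'$ consists of the barycenter of some $\sigma$ and a $(d-1)$-face in $\partial\sigma$, so none is rainbow, contrary to Lemma~\ref{lem:sperner}.

Let $\sigma$ allow every $i$, and pick $x_\varepsilon\in\sigma$. A $(d-1)$-face of $T'$ in $\partial\sigma$ has, for each $j=1,\dots,d$, exactly one vertex that is the barycenter of a face with $j$ vertices. In a face showing that $\sigma$ allows $i$, let $\pi_i(j)$ be the color of this vertex. Then $\pi_i$ is a bijection onto $\{0,\dots,d\}\setminus\{i\}$, and $x_\varepsilon$ is within distance $\varepsilon$ of every $C^j_{\pi_i(j)}$. Let $\varepsilon\to0$ along a sequence on which $(\pi_0,\dots,\pi_d)$ is constant and $x_\varepsilon$ converges. Since the sets $C^j_i$ are closed, the limit is the required point.
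\end{proof}

For rent division the coordinates of $\Delta_d$ are the prices of $d+1$ rooms, and every tenant is content with a free room. The preference sets of a tenant then form a \emph{dual KKM cover}: they are closed, they cover $\Delta_d$, and $C_i$ contains the facet opposite vertex~$i$. The cyclic relabeling from~\cite{fhm} reduces this case, which is~\cite[Theorem~3.8]{asada}, to the previous one.

\begin{cor}
\label{cor:dual}
Theorem~\ref{thm:strong} also holds for $d$ dual KKM covers.
\end{cor}

\begin{proof}
Given a dual KKM cover, put $D_i=C_{i+1}$ with indices modulo $d+1$. Any nonempty proper subset $I$ of $\{0,\dots,d\}$ contains some $i$ with $i+1\notin I$, and then the face spanned by $I$ lies in~$D_i$. Thus $D_0,\dots,D_d$ is a KKM cover. Relabel all $d$ covers in this way, apply Theorem~\ref{thm:strong}, and shift the indices back.
\end{proof}

\begin{cor}
\label{cor:secret}
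The preferences of $d$ out of $d+1$ people suffice to find an envy-free division of a cake or of the rent.
\end{cor}

\begin{proof}
Divide according to the point $x$ of Theorem~\ref{thm:strong} or Corollary~\ref{cor:dual}. If the secretive person takes piece or room $i$, then person $j$ receives $\pi_i(j)$.
\end{proof}

\section{A quantitative Sperner lemma for pseudomanifolds}
\label{sec:quantitative}

De Loera, Peterson, and Su~\cite{dps} found at least $n-d$ rainbow facets in every Sperner colored triangulation of a $d$-polytope with $n$ vertices. Meunier~\cite{meunier} sharpened this bound, and Musin~\cite{musin} carried it over to manifolds. The idea of viewing the rainbow color sets as a chain mod~$2$ and exploiting strong connectivity is Meunier's; he used it to obtain bounds in terms of the number of vertices. We use it to count $(d-1)$-faces.

We follow the definitions of~\cite{asada}, with $d\ge2$ and all complexes finite. A \emph{ridge} of a pure simplicial complex is a face of codimension one. The complex is \emph{strongly connected} if any two facets are joined by a sequence of facets in which consecutive ones share a ridge. It is a \emph{pseudomanifold} if, in addition, each ridge lies in exactly two facets and all faces of codimension at least two have connected links. In a \emph{pseudomanifold with boundary} $K$ a ridge may also lie in just one facet, and these ridges generate~$\partial K$. To \emph{stack} a facet means to replace it by the cone over its boundary from a new vertex. A complex is \emph{stacked} if it arises from the boundary of a simplex by such steps.

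Let $B$ be a $(d-1)$-pseudomanifold, and let $K$ be a $d$-pseudomanifold with boundary such that $\partial K$ subdivides~$B$. A map $c\colon V(K)\to V(B)$ is a \emph{Sperner coloring with respect to $B$} if each vertex of $\partial K$ that lies in a face of $B$ is colored by a vertex of that face. We fix such a coloring.

Identify $B$ with its family of facets, which are $d$-element subsets of~$V(B)$. For a family $Q$ of $(d+1)$-element subsets of $V(B)$, let $\partial Q$ be the family of $d$-element sets that lie in an odd number of members of~$Q$. The operator $\partial$ respects symmetric differences. Each $(d-1)$-element set lies in an even number of members of $\partial Q$, because this is so when $Q$ has one member. Hence if $\partial Q\subseteq B$ contains a facet of $B$, it contains every facet sharing a ridge with it. By strong connectivity,
\begin{equation}
\label{eq:allornone}
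\partial Q\subseteq B\quad\Longrightarrow\quad \partial Q=\emptyset\ \text{ or }\ \partial Q=B.
\end{equation}

The following lemma is the usual count of doors in the proof of Sperner's lemma. We apply it to all sets of $d$ colors, including those that are not facets of~$B$.

\begin{lem}
\label{lem:doors}
Let $R$ be the family of those sets that are the color set of an odd number of rainbow facets of~$K$. Then $\partial R=B$.
\end{lem}

\begin{proof}
Fix a set $S$ of $d$ colors, and call a ridge of $K$ a \emph{door} if its color set is~$S$. A rainbow facet whose colors include $S$ has one door, and any other facet has zero or two. A door lies in one facet if it belongs to $\partial K$, and in two otherwise. So $S\in\partial R$ if and only if $\partial K$ has an odd number of doors. A door in $\partial K$ lies in a facet of $B$, and the Sperner condition forces this facet to be~$S$. Thus there are no such doors if $S\notin B$. If $S\in B$, their number is odd by Lemma~\ref{lem:sperner} applied to the subdivided simplex~$S$.
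\end{proof}

We can now prove~\cite[Theorem~4.7]{asada}, where the assertion on equality is stated for $d\ge4$.

\begin{thm}
\label{thm:sperner}
Let $K$ be Sperner colored with respect to~$B$. Then the rainbow facets of $K$ exhibit at least $\frac{f_{d-1}(B)-2}{d-1}$ different sets of colors. If they exhibit exactly this many, then $B$ is stacked, and in particular a sphere.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:doors} there is an inclusion-minimal family $Q\subseteq R$ with $\partial Q=B$. Let $Q_1$ consist of one member of $Q$, so that $|\partial Q_1|=d+1$. Suppose that $Q_j\subseteq Q$ has been chosen and that some $S\in\partial Q_j$ is not in~$B$. Then $S$ lies in an odd number of members of $Q_j$ and in an even number of members of~$Q$. Form $Q_{j+1}$ by adding a member of $Q\setminus Q_j$ that contains~$S$. This removes $S$ from the boundary and adds at most $d$ sets, so $|\partial Q_{j+1}|\le|\partial Q_j|+d-1$.

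The process ends with a family $Q_m$ of $m$ sets such that $\partial Q_m\subseteq B$. If $\partial Q_m$ were empty, then $\partial(Q\setminus Q_m)=B$, contradicting minimality. So $\partial Q_m=B$ by~\eqref{eq:allornone}, and
\[
f_{d-1}(B)\le d+1+(m-1)(d-1)=(d-1)m+2 .
\]
Every member of $Q_m$ is the color set of a rainbow facet, which proves the bound.

If the bound is attained, then every step gains exactly $d-1$ sets. That is, adding $S\cup\{v\}$ replaces $S$ in the boundary by the $d$ other $d$-element subsets of $S\cup\{v\}$. This is a stacking, except that $v$ might have been used before. Perform the same steps with a new copy of $v$ each time. We obtain a stacked sphere $\Sigma$ and a map $V(\Sigma)\to V(B)$ that carries the facets of $\Sigma$ bijectively onto those of~$B$. It remains to show that each vertex of $B$ has only one copy, for then $B\cong\Sigma$.

Write $\tilde\sigma$ for the facet of $\Sigma$ over $\sigma\in B$, and let $\sigma,\tau\in B$ share a ridge~$\rho$. The ridge of $\tilde\sigma$ over $\rho$ lies in a second facet of~$\Sigma$. The image of that facet contains $\rho$ and differs from $\sigma$, so it is~$\tau$. Thus $\tilde\sigma$ and $\tilde\tau$ use the same copy of each vertex of~$\rho$. Consequently all facets through a vertex $v$ use the same copy of $v$, provided that the link of $v$ in $B$ is strongly connected. But all links in $B$ are strongly connected, by induction on their dimension. This is trivial in dimension zero. A link of positive dimension is pure and connected, and its own vertex links are strongly connected by induction, so it is strongly connected too.
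\end{proof}

\end{document}
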